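\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\LFP}{\mathsf{MLFP}}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\Lmu}{\mathsf{L}_\mu}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Z}{\mathbb{Z}}

\title{Flag Covers and Relativised Common Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Canavoi and Otto identified the logic of common knowledge as the
bisimulation-invariant fragment of first-order logic with reachability
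predicates for fixed groups of agents. We extend their theorem to
relativised common knowledge and to common knowledge among groups whose
membership varies from world to world. The defining conditions may be nested
and need not be bisimulation-invariant themselves. When parameter-free monadic
least fixpoints are added, the invariant fragment becomes the modal
$\mu$-calculus. These results hold over all S5 structures and over the finite
ones, whereas the finite analogue for propositional dynamic logic fails. The
proofs use coverings whose worlds are tuples of vertices of a coset acyclic
graph, together with a quantifier elimination theorem for acyclic systems of
equivalence relations.
\end{abstract}

\tableofcontents

\section{Introduction}

A modal formula cannot tell bisimilar states apart. A characterisation theorem
supplies a converse: among the properties expressible in some classical logic,
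those that respect bisimulation are already modal. We write
$\mathcal{L}/{\sim}$ for the bisimulation-invariant formulae of a logic
$\mathcal{L}$ in one free variable. The prototype concerns basic modal logic
$\ML$ and first-order logic $\FO$; see \cite{Otto26} for a survey of the area.

\begin{theorem}[van Benthem \cite{vB}, Rosen \cite{Rosen}]
$\ML\equiv\FO/{\sim}$, over all Kripke structures and over finite ones.
\end{theorem}

Janin and Walukiewicz \cite{JW} showed that the invariant fragment of monadic
second-order logic $\MSO$ is the $\mu$-calculus $\Lmu$. Colcombet, Doumane and
Kuperberg \cite{CDK} proved the finite version. For two-way bisimulation on
finite structures, Pflueger, Marti and Kostylev \cite{PMK} obtained the two-way
$\mu$-calculus as the invariant fragment of parameter-free monadic least
fixpoint logic.

\medskip
\emph{Epistemic logic} is interpreted in S5 structures, where each agent has an
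equivalence relation on the set of worlds. Invariance over this smaller class
is a weaker hypothesis, so separate arguments are needed. Dawar and Otto
\cite{DO} gave them for $\ML$. Common knowledge in a group $\alpha$ of agents
refers to the equivalence relation $R_\alpha$ generated by the relations of its
members. Let $\ML[\CK]$ and $\FO[\CK]$ be modal and first-order logic with access
to all $R_\alpha$. Our starting point is the following.

\begin{theorem}[Canavoi--Otto \cite{CO}, see also \cite{Canavoi}]\label{thm:CO}
$\ML[\CK]\equiv\FO[\CK]/{\sim}$, over all S5 structures and over finite ones.
\end{theorem}

These logics are not closed under relativisation. They cannot say what would be
common knowledge once a public announcement had removed all worlds that violate
a condition $\theta$. The remedy of van Benthem, van Eijck and Kooi \cite{vBEK}
is \emph{relativised common knowledge} ($\RC$), which follows only paths that
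stay within $\theta$. A more general notion comes from distributed computing
\cite{MT}, \cite[Chapter~6]{FHMV}. In \emph{indexical common knowledge} ($\IC$),
each agent $a$ belongs to the group at just those worlds that satisfy a
condition $\theta_a$, for instance that processor $a$ is not faulty.

The logics $\FO[\RC]$ and $\FO[\IC]$ have the corresponding reachability
relations as atoms. Any formula of the same logic in one free variable may
serve as a condition. In particular, $\FO[\RC]$ is the closure of $\FO[\CK]$
under relativisation to sets definable without parameters. An invariant formula
may contain conditions that are not invariant. We therefore analyse
\emph{all} formulae, on the $n$-generic coverings of
Definition~\ref{def:generic}. For every $n$, each connected S5 structure has
such a covering, and each finite one has a finite such covering.

\begin{lemma}[main lemma]\label{lem:main}
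Let $\K\in\{\CK,\RC,\IC\}$. From $\varphi(x)\in\FO[\K]$ one can compute a number
$n$ and a formula $\varphi^\flat\in\ML[\K]$ such that, for every $n$-generic
covering $\rho\colon\hat\M\to\M$ and every world $\hat w$ of $\hat\M$,
\[
\hat\M,\hat w\models\varphi
\quad\Longleftrightarrow\quad
\M,\rho(\hat w)\models\varphi^\flat .
\]
\end{lemma}

\begin{theorem}[main theorem]\label{thm:main}
Over all S5 structures, and also over finite S5 structures,
\[
\ML[\K]\equiv\FO[\K]/{\sim}
\qquad\text{for each }\K\in\{\CK,\RC,\IC\}.
\]
One computable translation serves for both readings.
\end{theorem}

The case $\K=\CK$ is Theorem~\ref{thm:CO}, which our proof does not use. The
question for $\RC$ is the natural sequel to \cite{CO,Canavoi}, and we claim no
credit for posing it. We know of no earlier proof for $\RC$ or $\IC$, in either
reading. The main lemma also handles the extension $\LFP[\IC]$ of $\FO[\IC]$ by
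parameter-free monadic least fixpoints.

\begin{theorem}\label{thm:mu}
$\Lmu\equiv\LFP[\IC]/{\sim}$, over all S5 structures and over finite ones.
\end{theorem}

This is an epistemic counterpart of \cite{PMK} in which formulae may also use
binary reachability predicates, even ones that depend on the fixpoint
variables. Proposition~\ref{prop:pdl} marks a limit: over finite structures,
Theorem~\ref{thm:main} does not extend to propositional dynamic logic.

The use of coset acyclic coverings, and the idea of controlling first-order
logic on them through closed sets and free extensions, are due to Otto
\cite{Otto12} and to Canavoi and Otto \cite{CO}. We add a covering that is
\emph{interpreted} in an acyclic graph (Section~\ref{sec:flags}) and a short
structure theory that needs no group (Section~\ref{sec:structure}). The finite
graphs come from a theorem of Otto \cite{Otto24}, quoted as
Theorem~\ref{thm:otto}. We do not treat conditions with parameters, and we give
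no explicit bound on the size of $\varphi^\flat$.

\section{Basics}

\subsection{S5 structures, coalitions and their logics}

Fix a finite non-empty set $\Gamma$ of agents. An \emph{S5 structure}
$\M=(W,(R_a)_{a\in\Gamma},(P_i)_{i\in I})$ consists of a non-empty set $W$ of
worlds, equivalence relations $R_a$ on $W$, and finitely many sets
$P_i\subseteq W$. It is \emph{connected} if the graph $(W,\bigcup_aR_a)$ is.

\begin{definition}
A \emph{coalition} is a set $\Sigma\subseteq W\times\Gamma$. Its
\emph{reachability relation} $R_\Sigma$ is the reflexive transitive closure of
\[
\{(w,w') : \text{for some $a\in\Gamma$, }\ wR_aw'
\text{ and }(w,a),(w',a)\in\Sigma\}.
\]
A tuple $\bar\theta=(\theta_a)_{a\in\Gamma}$ of properties of worlds, called
\emph{conditions}, defines the coalition $\{(w,a):\M,w\models\theta_a\}$. We
write $R_{\bar\theta}$ for its reachability relation. The tuple is
\begin{itemize}
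\item[--] \emph{$\CK$-admissible} if each $\theta_a$ is $\top$ or $\bot$;
\item[--] \emph{$\RC$-admissible} if, for one condition $\theta$, each
$\theta_a$ is $\theta$ or $\bot$;
\item[--] \emph{$\IC$-admissible} in any case.
\end{itemize}
\end{definition}

The first two kinds of tuple define coalitions $W\times\alpha$ and
$X\times\alpha$, respectively, with $\alpha\subseteq\Gamma$ and $X\subseteq W$.
Note that $R_a=R_{W\times\{a\}}$.

\begin{definition}
Let $\K\in\{\CK,\RC,\IC\}$.

The logic $\ML[\K]$ is generated from $\top$, $\bot$ and the propositions $p_i$
by boolean connectives and the modalities $\Diamond_{\bar\theta}$, where
$\bar\theta$ is a $\K$-admissible tuple of $\ML[\K]$-formulae. The formula
$\Diamond_{\bar\theta}\chi$ holds at $w$ if $\chi$ holds at some $w'$ with
$wR_{\bar\theta}w'$.

The logic $\FO[\K]$ is generated by boolean connectives and first-order
quantifiers from $\top$, $\bot$, $x=y$, $P_ix$ and $R_{\bar\theta}xy$. Here
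$\bar\theta$ is a $\K$-admissible tuple of $\FO[\K]$-formulae, each with at most
one free variable. That variable is bound in $R_{\bar\theta}xy$.
\end{definition}

We write $\Diamond_a$ for the modality of $R_a$, and $\Box$ for
$\neg\Diamond\neg$. The operators in the literature use paths of positive
length, which makes no difference to expressive power. Let $\bar\theta$ have
$\theta$ at the agents in $\alpha$ and $\bot$ elsewhere. Then the operator
$C_\alpha(\theta,\chi)$ of \cite{vBEK} satisfies
\[
C_\alpha(\theta,\chi)\equiv
\bigwedge_{a\in\alpha}\Box_a(\theta\to\Box_{\bar\theta}\chi),
\qquad
\Box_{\bar\theta}\chi\equiv\chi\wedge(\theta\to C_\alpha(\theta,\chi)).
\]
For general $\bar\theta$, the indexical operator of \cite{FHMV} is
$(\bigvee_a\theta_a)\to\Box_{\bar\theta}\chi$.

With two agents, $\ML[\RC]$ is already stronger than $\ML[\CK]$. Take a long
path whose edges alternate between them, with $p$ at one end and $q$ in the
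middle. Reachability of $p$ within $\neg q$ separates the two halves. A given
$\ML[\CK]$-formula, however, has the same value at all worlds far enough from
the ends and the middle.

\subsection{Bisimulation}

A \emph{bisimulation} is a relation between the worlds of two structures such
that related worlds agree on all $P_i$, and every $R_a$-step from either of two
related worlds is matched by an $R_a$-step from the other to a related world. A
formula is \emph{invariant} over a class of structures if it agrees on worlds
related by a bisimulation between members of the class. All formulae of
$\ML[\K]$ are invariant: by induction a bisimulation respects the conditions in
$\bar\theta$, so it matches the paths that define $R_{\bar\theta}$. The standard
translation therefore gives $\ML[\K]\subseteq\FO[\K]/{\sim}$.

A \emph{covering} is a surjection $\rho\colon\hat\M\to\M$ whose graph is a
bisimulation.

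\paragraph*{The obstruction.}
The proof of Theorem~\ref{thm:CO} in \cite{CO} passes to a covering in which
the classes of the $R_\alpha$ form no short cycles. After relativisation this is
impossible. Suppose that one $R_a$-class contains worlds of three different
propositional types, and relativise $R_a$ to each pair of these types. This
gives three classes that meet pairwise and have no common world, and the same
triangle occurs in every covering. We therefore impose acyclicity on an
auxiliary graph, and interpret the covering in that graph.

\subsection{Coverings from flag graphs}\label{sec:flags}

Let $\M$ be connected. Its \emph{flag graph} $F$ has vertex set
$W\times(\Gamma\cup\{*\})$. We call $c$ the \emph{sort} of $(w,c)$. The set
$E(F)$ consists of the following undirected edges:
\begin{itemize}
\item[--] a \emph{link} between $(w,*)$ and $(w,a)$, for all $w\in W$ and
$a\in\Gamma$;
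\item[--] a \emph{class edge} between $(w,a)$ and $(w',a)$ whenever $wR_aw'$,
including a loop when $w=w'$.
\end{itemize}
Let $C$ be the set of class edges. For a coalition $\Sigma$, let
$\Lambda(\Sigma)$ be the set of links that end in a vertex $(w,a)\in\Sigma$. Put
$\Lambda_a=\Lambda(W\times\{a\})$.

Let $G$ be the graph on the pairs $(f,i)$, for vertices $f$ of $F$ and
$i\in\Z_3$, in which $(f,i)$ and $(f',j)$ are adjacent if $f,f'$ are adjacent
and $i\neq j$. It is connected and simple.

\begin{definition}
An \emph{unbranched cover} of a simple graph is a graph with a homomorphism to
it that maps the edges at each vertex bijectively to the edges at its image. A
\emph{flag cover} of $\M$ is a connected unbranched cover $H$ of $G$. We write
$\pi\colon H\to F$ for the induced map. If $D$ is a set of edges of $F$ or of
$G$, then $xE_Dy$ means that $x$ and $y$ are joined in $H$ by a walk, possibly
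of length $0$, whose edges lie over $D$. The $E_D$-class of $x$ is denoted
$[x]_D$ and is called a \emph{coset}.
\end{definition}

Every walk in $F$ from $\pi(x)$ lifts to a walk in $H$ from $x$ along which the
$\Z_3$-coordinate increases by $1$ at each step. This lift never backtracks. In
particular $\pi$ is surjective, and for $D\subseteq E(F)$ it maps $[x]_D$ onto
the $D$-connected component of $\pi(x)$.

\begin{definition}
The worlds of the S5 structure $\M[H]$ are the tuples
$\bar x=(x_c)_{c\in\Gamma\cup\{*\}}$ of vertices of $H$ such that $\pi(x_c)$ has
sort $c$ for all $c$, and $x_aE_{\Lambda_a}x_*$ for all $a\in\Gamma$. There is
then one $w\in W$ with $\pi(x_c)=(w,c)$ for all $c$, and we put
$\rho(\bar x)=w$. The propositions are interpreted by $\rho^{-1}(P_i)$, and
\[
\bar x\,R_a\,\bar y\quad:\Longleftrightarrow\quad x_a\,E_C\,y_a .
\]
\end{definition}

By lifting links we see that every vertex of $H$ occurs in a world, and that
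the two ends of an edge over a link occur together in a world.

\begin{lemma}\label{lem:covering}
The map $\rho\colon\M[H]\to\M$ is a covering, and $\M[H]$ is finite if $H$ is.
\end{lemma}

\begin{proof}
Finiteness, surjectivity and agreement on propositions are clear. If
$x_aE_Cy_a$, then projecting a witnessing walk gives
$\rho(\bar x)R_a\rho(\bar y)$. Conversely, let $\rho(\bar x)R_aw'$. Lift the
corresponding class edge to an edge from $x_a$ to a vertex $y_a$ over $(w',a)$,
and extend $y_a$ to a world $\bar y$. Then $\bar xR_a\bar y$ and
$\rho(\bar y)=w'$.
\end{proof}

The purpose of the construction is that reachability in $\M[H]$ can be read off
from cosets. For a coalition $\Sigma$ in $\M$, put
\begin{align*}
\hat\Sigma&=\{(\bar x,a):(\rho(\bar x),a)\in\Sigma\},\\
\Sigma^+&=\{(w,a)\in\Sigma:(w,b)\in\Sigma\text{ for some }b\neq a\}.
\end{align*}

\begin{lemma}\label{lem:reach}
In $\M[H]$ we have $\bar xR_{\hat\Sigma}\bar y$ if, and only if, $\bar x=\bar y$
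or there are $a,b\in\Gamma$ with
\[
\pi(x_a)\in\Sigma,\qquad \pi(y_b)\in\Sigma,\qquad
x_a\,E_{C\cup\Lambda(\Sigma^+)}\,y_b .
\]
\end{lemma}

\begin{proof}
Let $\bar x=\bar z^0,\dots,\bar z^m=\bar y$, with $m\geq1$, be a path that
witnesses $\bar xR_{\hat\Sigma}\bar y$, and let its $i$-th step use agent $a_i$.
Then $z^{i-1}_{a_i}E_Cz^i_{a_i}$, and both vertices lie over $\Sigma$. If
$a_i\neq a_{i+1}$, then $z^i_{a_i}$ and $z^i_{a_{i+1}}$ lie over $\Sigma^+$, so
both are joined to $z^i_*$ over $\Lambda(\Sigma^+)$. Hence $a=a_1$ and $b=a_m$
are as required.

For the converse, say that a world $\bar z$ \emph{holds} its vertex $z_a$ if
$\pi(z_a)\in\Sigma$. Say that it holds $z_*$ if it holds $z_a$ for at least two
agents $a$. We make three observations.
\begin{enumerate}
\item If $\bar z$ holds $z_a$, $\bar z'$ holds $z'_a$ and $z_aE_Cz'_a$, then
$\bar zR_{\hat\Sigma}\bar z'$ by a single $a$-step.
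\item If $\bar z$ and $\bar z'$ hold the same vertex $z_*=z'_*$, then
$\bar zR_{\hat\Sigma}\bar z'$. To see this, choose $a\neq b$ such that $\bar z$
holds $z_a$ and $z_b$. Replacing $z_b$ by $z'_b$ in $\bar z$ gives a world with
the same image under $\rho$. It is $R_a$-related to $\bar z$ and $R_b$-related
to $\bar z'$.
\item The two ends of an edge over $\Lambda(\Sigma^+)$ are held by a common
world.
\end{enumerate}
By (1) and (2), all worlds that hold a given vertex lie in one
$R_{\hat\Sigma}$-class. Cut a walk from $x_a$ to $y_b$ over
$C\cup\Lambda(\Sigma^+)$ into single edges over links and maximal segments over
$C$. The ends of each piece are held by some worlds. By (1) and (3), the
associated $R_{\hat\Sigma}$-class is the same at both ends. Hence
$\bar xR_{\hat\Sigma}\bar y$.
\end{proof}

\section{Acyclic regions and their structure theory}

We isolate two first-order properties of cosets in suitable flag covers,
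acyclicity and spaciousness. We then show that together they reduce first-order
logic to modal logic.

\subsection{Coset acyclic flag covers}

Let $L$ be a finite meet-semilattice with least element $0$ and greatest
element $1$.

\begin{definition}
A \emph{region structure} $\A$ over $L$ has equivalence relations $E_s$ for
$s\in L$, with classes $[x]_s$, and finitely many unary predicates, among them
$I_{st}$ for $s,t\in L$. We require that $E_0$ is equality, $E_1$ is universal,
and
\[
E_s\cap E_t=E_{s\wedge t},\qquad I_{st}=\{x:[x]_s\subseteq[x]_t\}.
\]
The sets $[x]_s$ are the \emph{regions}. The \emph{modal formulae} of $\A$ are
built from its unary predicates by boolean connectives and the diamonds
$\langle s\rangle$ of the $E_s$.
\end{definition}

Singletons are regions, and so are non-empty intersections of regions. Each
point lies in at most $|L|$ regions.

A \emph{chain} is a sequence $Z_0,\dots,Z_m$ of sets, with $m\geq0$, in which
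consecutive members meet. It \emph{joins} every point of $Z_0$ to every point of
$Z_m$. It is \emph{chordless} if $Z_i\cap Z_j=\emptyset$ whenever $|i-j|\geq2$.
A \emph{ring} of length $m\geq3$ is a cyclic sequence $(Z_i)_{i\in\Z_m}$ in which
any two consecutive members meet, but no three consecutive members have a
common point.

\begin{definition}
A region structure is \emph{$n$-acyclic} if its regions form no ring of length
at most $n$. It is \emph{$n$-spacious} if the following holds for every region
$S$, every modal formula $\chi$ true somewhere in $S$, and all points
$z_1,\dots,z_n$: some $y\in S$ satisfies $\chi$ and is not joined to any $z_j$ by
a chain of at most $n$ regions none of which includes $S$. It is \emph{generic}
if it has both properties for all $n$.
\end{definition}

As $L$ is finite, the generic region structures of a given signature are the
models of a first-order theory $T$ with a decidable set of axioms. Any finitely
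many of these axioms hold in all $n$-acyclic and $n$-spacious region structures,
for an $n$ that can be read off from them.

We turn to the examples. In an unbranched cover of a simple graph, a
\emph{coset cycle} of length $m\geq2$ is a sequence $(x_i,D_i)_{i\in\Z_m}$ of
vertices of the cover and sets of edges of the base such that, for all $i$,
\[
x_{i+1}\in[x_i]_{D_i}
\qquad\text{and}\qquad
[x_i]_{D_{i-1}\cap D_i}\cap[x_{i+1}]_{D_i\cap D_{i+1}}=\emptyset .
\]

\begin{theorem}[Otto \cite{Otto24}]\label{thm:otto}
For every $N\geq2$, every finite connected simple graph has a finite connected
unbranched cover without coset cycles of length at most $N$.
\end{theorem}

In the terminology of \cite[Sections 8 and 9]{Otto24}, take a finite $N$-acyclic
groupoid whose constraint pattern is the given graph. A connected component of
its Cayley graph is such a cover.

If $H$ has no coset cycles of length at most $N$, then:
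\begin{itemize}
\item[(H1)] $E_D\cap E_{D'}=E_{D\cap D'}$ for all $D,D'$;
\item[(H2)] the cosets form no ring of length at most $N$.
\end{itemize}
Indeed, a failure of (H1) is a coset cycle of length $2$. Given (H1), a ring of
$E_{D_i}$-classes $Z_i$ yields a coset cycle on choosing
$x_i\in Z_{i-1}\cap Z_i$. Taking $D'=\{e\}$ in (H1), we also get:
\begin{itemize}
\item[(H3)] if the ends of an edge over $e$ are $E_D$-related, then $e\in D$.
\end{itemize}
The universal cover, which is a tree, has these properties for all $N$.
Uniqueness of paths gives (H1). For (H2), fix a root, and among the members of a
supposed ring take one whose vertex nearest to the root is deepest. That vertex
lies in both neighbouring members.

\begin{definition}\label{def:generic}
Let $n\geq1$. A flag cover $H$ of $\M$ is \emph{$n$-generic} if it is the
universal cover of $G$, or if $\M$ is finite and $H$ has no coset cycles of
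length at most $4n^2|E(F)|+2n$. We then call $\rho\colon\M[H]\to\M$ an
\emph{$n$-generic covering}.
\end{definition}

So every connected $\M$ has $n$-generic coverings for all $n$. By
Theorem~\ref{thm:otto} they can be chosen finite if $\M$ is finite. Whether $H$
is $n$-generic does not depend on the propositions of $\M$.

Let $H$ be $n$-generic. Choose sets $D_s\subseteq E(F)$ for $s\in L$ with
$D_0=\emptyset$, $D_1=E(F)$ and $D_{s\wedge t}=D_s\cap D_t$. Choose also finitely
many sets of vertices of $F$. By (H1) we obtain a region structure $\A_H$ on the
vertices of $H$, with $E_s=E_{D_s}$. Its unary predicates are the $I_{st}$ and
the preimages of the chosen vertex sets.

For a set $U$ of vertices of $F$, let $\langle D_s\rangle U$ be the set of
vertices whose $D_s$-component meets $U$. Let $U_{st}$ be the set of vertices
incident with an edge in $D_s\setminus D_t$.

\begin{lemma}\label{lem:project}
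In $\A_H$ we have
\[
\langle s\rangle\pi^{-1}(U)=\pi^{-1}(\langle D_s\rangle U)
\qquad\text{and}\qquad
\neg I_{st}=\pi^{-1}(\langle D_s\rangle U_{st}).
\]
In particular, the truth of a modal formula at $x$ depends only on $\pi(x)$.
\end{lemma}

\begin{proof}
The first equation holds because $\pi$ maps $[x]_s$ onto the $D_s$-component of
$\pi(x)$. If all edges of this component lie in $D_t$, then
$[x]_s\subseteq[x]_t$. Otherwise an edge outside $D_t$ lifts to an edge within
$[x]_s$. By (H3), its ends are not both in $[x]_t$.
\end{proof}

\begin{lemma}\label{lem:spacious}
If $H$ is $n$-generic, then $\A_H$ is $n$-acyclic and $n$-spacious.
\end{lemma}

\begin{proof}
Acyclicity follows from (H2). For spaciousness, let $S=[u_0]_s$, where $u_0$
satisfies $\chi$. Let $B$ be the set of edges of the $D_s$-component of
$\pi(u_0)$. If $B$ is empty, then $S=\{u_0\}$. Every region containing $u_0$ then
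includes $S$, so $y=u_0$ will do.

Otherwise choose a closed walk $\omega$ from $\pi(u_0)$ within $B$, of length
$\lambda\geq1$, that uses an edge outside $D_t$ for each $t\in L$ with
$B\not\subseteq D_t$. If $F$ is finite, we can traverse all of $B$ with
$\lambda\leq2|E(F)|$. Lift $2n^2$ repetitions of $\omega$ to a non-backtracking
walk $u_0,\dots,u_\ell$ in $S$, where $\ell=2n^2\lambda$. Put
$e_i=\{u_{i-1},u_i\}$.

By (H2), there is no ring of cosets of length at most $\ell+2n$. Every edge of
$H$ is a coset, for a single edge of $G$, so the edges of a cycle form a ring.
Hence the $u_i$ are pairwise distinct.

\medskip\noindent
\emph{Claim.} If a chain of at most $2n$ regions joins $u_i$ to $u_j$, and
$i<k\leq j$, then some member of the chain includes $e_k$.

\medskip\noindent
Fix $k$, and take a counterexample $Z_0,\dots,Z_m$, $i$, $j$ with $m+j-i$
minimal. Consider the cyclic sequence
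\[
Z_0,\dots,Z_m,e_j,e_{j-1},\dots,e_{i+1}.
\]
Its length is at most $\ell+2n$. It is at least $3$, since otherwise
$e_k\subseteq Z_0$. We have $u_{j-1}\notin Z_m$: for $j=k$ because
$e_k\not\subseteq Z_m$, and for $j>k$ by minimality. So $Z_m\cap e_j=\{u_j\}$. No
other member of the sequence contains $u_j$, by minimality and because the
vertices of the walk are distinct. Symmetrically, $Z_0\cap e_{i+1}=\{u_i\}$, and
no other member contains $u_i$. Three consecutive regions have no common point,
by minimality, and neither do three consecutive edges. So the sequence is a
ring. This contradiction proves the claim.

\medskip
Let $Z$ be an $E_t$-class. Applying the claim to the chain consisting of $Z$
alone, we see that the edges $e_k\subseteq Z$ are consecutive. Suppose that
there are at least $\lambda$ of them. Then all edges of $\omega$ lie in $D_t$ by
(H3), so $B\subseteq D_t$ and $S\subseteq Z$. Thus a region that does not include
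$S$ includes fewer than $\lambda$ of the $e_k$.

Now consider the $n+1$ points $y_h=u_{2n\lambda h}$, for $0\leq h\leq n$. They
lie in $S$, and they satisfy $\chi$ by Lemma~\ref{lem:project}. By the claim, no
two of them are joined by a chain of at most $2n$ regions not including $S$.
Each $z_j$ is therefore joined to at most one $y_h$ by such a chain of at most
$n$ regions. One of the $y_h$ remains.
\end{proof}

\subsection{Structure theory for generic region structures}\label{sec:structure}

In this subsection all region structures are generic, and all chains consist of
regions. The first lemma transfers two familiar properties of subtrees of a
tree.

\begin{lemma}\label{lem:fan}
\begin{itemize}
\item[(a)] Let $Z_0,\dots,Z_m$ be chordless, with $m\geq1$. If a region $S$ meets
$Z_0$ and $Z_m$, then it meets $Z_i\cap Z_{i+1}$ for every $i<m$.
\item[(b)] Finitely many regions that meet pairwise have a common point.
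\end{itemize}
\end{lemma}

\begin{proof}
(a) The cyclic sequence $S,Z_0,\dots,Z_m$ is not a ring, so three consecutive
members have a common point. For $m=1$ this is the assertion. For $m\geq2$,
chordlessness leaves only the triples $S,Z_0,Z_1$ and $Z_{m-1},Z_m,S$. Drop $Z_0$
or $Z_m$ accordingly and use induction.

(b) By the case $m=1$ of (a), the intersection of two of the regions meets all
the others. Replace the two by their intersection and use induction.
\end{proof}

\subsubsection{Closed sets and free points}

Let $V$ be a finite non-empty set of points, and let $x$ be a point. Let
$N_V(x)$ be the set of last members of chains $Z_0,\dots,Z_m$ such that
$x\in Z_0$, the region $Z_m$ meets $V$, and all earlier members miss $V$. It
contains every region through $x$ that meets $V$. If $x$ and $y$ are joined by a
chain of regions that miss $V$, then $N_V(x)=N_V(y)$. Put
\[
S_V(x)=\bigcap N_V(x).
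\]

\begin{definition}
The set $V$ is \emph{closed} if $S_V(x)$ meets $V$ for every $x$. A point $x$ is
\emph{free} over a closed set $V$ if $x\in S_V(x)\setminus V$.
\end{definition}

Singletons are closed. If $V$ is closed, then $|N_V(x)|\leq|L|$ and $S_V(x)$ is a
region.

\begin{lemma}\label{lem:step}
Let $x$ be free over a closed set $V$. Then $V\cup\{x\}$ is closed. If
$S_V(x)=[v]_s$ with $v\in V$, then for all $u\in V$ and $t\in L$,
\[
xE_tu\quad\Longleftrightarrow\quad v\in I_{st}\ \text{ and }\ vE_tu. \tag{$*$}
\]
\end{lemma}

\begin{proof}
Let $y$ be a point and $Z\in N_{V\cup\{x\}}(y)$. If $Z$ meets $V$, then
$Z\in N_V(y)$. Otherwise $x\in Z$, and a chain of regions missing $V$ joins $y$
to $x$.

Suppose that some chain of regions missing $V$ joins $y$ to $x$. Then
$N_V(y)=N_V(x)$, so $x\in Z$ in both cases, and $x\in S_{V\cup\{x\}}(y)$. If there
is no such chain, only the first case occurs, and
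$S_{V\cup\{x\}}(y)\supseteq S_V(y)$ meets $V$. So $V\cup\{x\}$ is closed.

If $xE_tu$, then $[x]_t\in N_V(x)$, whence $[v]_s\subseteq[x]_t=[v]_t$. This gives
the right-hand side of $(*)$. The converse follows from $x\in[v]_s$.
\end{proof}

A \emph{free extension} of a closed set is obtained by adding finitely many
points, one at a time, each free over the set obtained so far. It is again
closed.

\begin{lemma}\label{lem:exhaust}
For every closed set $V$ and every region $Z$, some free extension of $V$
meets $Z$.
\end{lemma}

\begin{proof}
We may assume that $Z$ misses $V$. The set $N=N_V(x)$ is then the same for all
$x\in Z$. Let $J(V,Z)$ be the set of regions that meet both $V$ and $Z$. Then
$J(V,Z)\subseteq N$, so $|J(V,Z)|\leq|L|$. We use downward induction on
$|J(V,Z)|$, for all such pairs $V,Z$ at once.

If $J(V,Z)=N$, then the regions in $N\cup\{Z\}$ meet pairwise. By
Lemma~\ref{lem:fan}(b) they have a common point. It lies in $Z$ and is free
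over $V$.

Otherwise some $Z_0\in N$ misses $Z$. Take a shortest chain
$Z_0,Z_1,\dots,Z_m=Z$ in which $Z_1,\dots,Z_m$ miss $V$. It is chordless. Every
member of $J(V,Z)$ meets $Z_m$, and meets $Z_0$ because $V$ is closed. By
Lemma~\ref{lem:fan}(a), it meets every $Z_i$.

We construct successive free extensions $V=V_0\subseteq\dots\subseteq V_m$ such
that $V_i$ meets $Z_i$. If $V_{i-1}$ meets $Z_i$, put $V_i=V_{i-1}$. If not, then
\[
J(V_{i-1},Z_i)\supseteq J(V,Z)\cup\{Z_{i-1}\}.
\]
Here $Z_{i-1}\notin J(V,Z)$, since $Z_0$ misses $Z$ and the later members miss
$V$. The induction hypothesis therefore provides $V_i$.
\end{proof}

Call a region \emph{thin} if every region properly included in it is a
singleton.

\begin{lemma}\label{lem:thin}
Let $V$ be closed, let $S$ be a thin region that meets $V$, and let
$x\in S\setminus V$. Then $x$ is free over $V$, and $S_V(x)=S$.
\end{lemma}

\begin{proof}
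Let $Z\in N_V(x)$. Take a shortest chain $\{x\}=Z_0,\dots,Z_m=Z$ in which all
members but the last miss $V$. It is chordless, and $m\geq1$. Since $S\in N_V(x)$
and $V$ is closed, $S$ meets $Z$. By Lemma~\ref{lem:fan}(a), $S$ meets every
$Z_i\cap Z_{i+1}$.

For $i<m$, the region $S\cap Z_i$ misses $V$, so it differs from $S$ and is a
singleton. Hence $x\in Z_i$ implies $x\in Z_{i+1}$, and we get $x\in Z$. Thus $x$
is free. The region $S_V(x)\subseteq S$ contains $x$ and a point of $V$, so it
equals $S$.
\end{proof}

\subsubsection{The elimination theorem}

A \emph{matching} between $\A$ and $\A'$ is a partial isomorphism from a closed
set onto a closed set such that corresponding points satisfy the same modal
formulae.

\begin{lemma}\label{lem:elementary}
Every matching between $\omega$-saturated generic region structures preserves
all first-order formulae.
\end{lemma}

\begin{proof}
It suffices to show that the matchings have the back-and-forth property. By
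Lemma~\ref{lem:exhaust}, applied to singletons, every point lies in a free
extension of any given closed set. By symmetry, it is therefore enough to extend
a matching $h\colon V\to V'$ to one point $x$ that is free over $V$.

Write $S_V(x)=[v]_s$ with $v\in V$, and put $v'=h(v)$ and $S'=[v']_s$. If $x$
satisfies a modal formula $\chi$, then $v$ and $v'$ satisfy
$\langle s\rangle\chi$, so $\chi$ holds somewhere in $S'$. By spaciousness, the
following requirements on $x'$ form a finitely satisfiable set of first-order
formulae with parameters in $V'$:
\begin{itemize}
\item[--] $x'$ lies in $S'$ and satisfies all modal formulae true at $x$;
\item[--] for each $n$, no chain of at most $n$ regions, none of which includes
$S'$, joins $x'$ to a point of $V'$.
\end{itemize}
By saturation, some $x'$ meets them all.

As $x\neq v$, we have $v\notin I_{s0}$, so $S'$ is not a singleton. The chain
consisting of $\{x'\}$ alone then shows that $x'\notin V'$. Now take a chain that
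witnesses $Z\in N_{V'}(x')$. Its members before $Z$ miss $v'$, so they do not
include $S'$. Hence $Z$ includes $S'$. Since also $S'\in N_{V'}(x')$, we get
$S_{V'}(x')=S'$, and $x'$ is free over $V'$.

By Lemma~\ref{lem:step}, both $V\cup\{x\}$ and $V'\cup\{x'\}$ are closed. By $(*)$
on both sides, $x\mapsto x'$ extends $h$ to a matching.
\end{proof}

Fix $s_1,\dots,s_k\in L$. A \emph{star} is a tuple $(y,x_1,\dots,x_k)$ of distinct
points such that each $[y]_{s_i}$ is thin and contains $x_i$. This is expressed
by a first-order formula $\delta(y,\bar x)$.

\begin{theorem}[elimination theorem]\label{thm:elim}
From a first-order formula $\psi(y,\bar x)$ one can compute a number $n$ and a
boolean combination $\beta$ of modal formulae, each evaluated at one of the
variables, such that $\psi$ and $\beta$ agree on all stars in all $n$-acyclic and
$n$-spacious region structures.
\end{theorem}

\begin{proof}
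Consider two stars in models of $T$ whose corresponding points satisfy the same
modal formulae. Pass to $\omega$-saturated elementary extensions. The map
$y\mapsto y'$ is a matching. Add $x_1,\dots,x_k$ in turn. By
Lemma~\ref{lem:thin}, each $x_i$ is free over the set $V$ of the preceding
points, with $S_V(x_i)=[y]_{s_i}$, and likewise on the other side. By
Lemma~\ref{lem:step}, the map between the two stars is a matching. By
Lemma~\ref{lem:elementary}, the stars agree on $\psi$.

By the usual compactness argument, there is a boolean combination $\beta$ of the
required form with $T\models\delta\to(\psi\leftrightarrow\beta)$. An enumeration
of the proofs from $T$ finds one. The finitely many axioms used in that proof
determine $n$.
\end{proof}

\section{Characterisation theorems}

\subsection{The main lemma and the main theorem}

We translate a formula about $\M[H]$ into a formula about a region structure on
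$H$, make it modal there, and project the result to $\M$.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on the length of $\varphi$. Let
$\bar\theta^1,\dots,\bar\theta^k$ be the tuples that index the reachability atoms
of $\varphi$ outside all conditions. Apply the induction hypothesis to their
entries, leaving $\top$ and $\bot$ unchanged. This gives $\K$-admissible tuples
of $\ML[\K]$-formulae. Let $\Sigma_1,\dots,\Sigma_k$ be the coalitions that these
define in a connected structure $\M$. If $H$ is $n$-generic and $n$ is at least
the numbers supplied by the induction hypothesis, then $\bar\theta^j$ defines
$\hat\Sigma_j$ in $\M[H]$. All formulae constructed below are independent of $\M$
and $H$.

\medskip\noindent
\emph{Step 1: the region structure.}
Let $\Delta_1,\dots,\Delta_r$ list the coalitions $\Sigma_j^+$, the coalitions
$W\times\{a\}$ for $a\in\Gamma$, and $\emptyset$. For $J\subseteq\{1,\dots,r\}$,
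put $\Delta_J=\bigcap_{j\in J}\Delta_j$, with $\Delta_\emptyset=W\times\Gamma$.

Each $\Delta_J$ is defined by a $\K$-admissible tuple of $\ML[\K]$-formulae. For
$\IC$ this is clear. For $\CK$ and $\RC$, note that $(X\times\alpha)^+$ equals
$X\times\alpha$ if $|\alpha|\geq2$ and is empty otherwise, and that
$(X\times\alpha)\cap(X'\times\alpha')=(X\cap X')\times(\alpha\cap\alpha')$.

Let $L$ consist of the pairs $(\varepsilon,J)$ with $\varepsilon\in\{0,1\}$, where
$(\varepsilon,J)\wedge(\varepsilon',J')=(\min(\varepsilon,\varepsilon'),J\cup J')$.
Put
\[
D_{(0,J)}=\Lambda(\Delta_J),\qquad D_{(1,J)}=C\cup\Lambda(\Delta_J).
\]
Let $\A_H$ be the region structure given by these edge sets and by the vertex
sets $W\times\{c\}$, $P_i\times\{*\}$ and $\Sigma_j$. Its relations include $E_C$,
all $E_{\Lambda_a}$ and all $E_{C\cup\Lambda(\Sigma_j^+)}$.

\medskip\noindent
\emph{Step 2: elimination.}
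The worlds of $\M[H]$ form a definable set of tuples in $\A_H$. Equality and the
propositions of $\M[H]$ are definable, and so are the relations
$R_{\hat\Sigma_j}$, by Lemma~\ref{lem:reach}. Replacing each variable of $\varphi$
by a tuple of variables, we obtain a first-order formula $\psi$ such that, for
all worlds $\bar x$,
\[
\M[H],\bar x\models\varphi
\quad\Longleftrightarrow\quad
\A_H\models\psi(\bar x).
\]

Every world is a star with centre $x_*$. Its entries are distinct, as they have
distinct sorts. The edges that connect the coset $S=[x_*]_{\Lambda_a}$ all lie
over a single link $e$. By (H1), an $E_t$-class that meets $S$ includes $S$ if
$e\in D_t$, and meets it in one point otherwise. So $S$ is thin.

Apply Theorem~\ref{thm:elim} and Lemma~\ref{lem:spacious}, increasing $n$ if
necessary. On worlds, $\psi$ is then equivalent to a boolean combination $\beta$
of formulae $\chi(x_c)$, where each $\chi$ is a modal formula of $\A_H$.

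\medskip\noindent
\emph{Step 3: projection.}
Say that a family $(\chi^c)_{c\in\Gamma\cup\{*\}}$ of $\ML[\K]$-formulae
\emph{describes} the vertex set $\{(w,c):\M,w\models\chi^c\}$. The vertex sets
chosen in Step~1 have descriptions, and so do boolean combinations of described
sets.

Suppose that $(\chi^c)$ describes $U$. Let $s=(\varepsilon,J)$, and let
$\bar\theta$ define $\Delta_J$. Then $\langle D_s\rangle U$ is described by the
following family $(\eta^c)$. For $\varepsilon=0$,
\[
\eta^*=\chi^*\vee\bigvee_{a\in\Gamma}(\theta_a\wedge\chi^a),
\qquad
\eta^a=\chi^a\vee(\theta_a\wedge\eta^*).
\]
For $\varepsilon=1$, the component of $(w,*)$ consists of the vertices $(u,*)$
with $wR_{\bar\theta}u$, and of the vertices $(u',a)$ such that $uR_au'$ and
$(u,a)\in\Delta_J$ for some such $u$. So we take
\[
\eta^*=\Diamond_{\bar\theta}\Bigl(\chi^*\vee
\bigvee_{a\in\Gamma}(\theta_a\wedge\Diamond_a\chi^a)\Bigr),
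\qquad
\eta^a=\Diamond_a\bigl(\chi^a\vee(\theta_a\wedge\eta^*)\bigr).
\]

The sets $U_{st}$ also have descriptions. Let $s=(\varepsilon,J)$ and
$t=(\varepsilon',J')$. Since $F$ has a loop at $(w,a)$, this vertex is in $U_{st}$
exactly if $\varepsilon>\varepsilon'$ or $(w,a)\in\Delta_J\setminus\Delta_{J'}$.
The vertex $(w,*)$ is in $U_{st}$ exactly if
$(w,a)\in\Delta_J\setminus\Delta_{J'}$ for some $a$.

By Lemma~\ref{lem:project} and induction, every modal formula $\chi$ of $\A_H$
defines the preimage of a set described by some family $(\chi^c)$. We obtain
$\varphi^\flat$ by replacing each $\chi(x_c)$ in $\beta$ by $\chi^c$. All steps
are effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $\ML[\K]\subseteq\FO[\K]/{\sim}$. Let $\varphi(x)\in\FO[\K]$ be
invariant over all (finite) S5 structures. Take $n$ and $\varphi^\flat$ from
Lemma~\ref{lem:main}, and let $w$ be a world of a (finite) S5 structure $\M$.
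Both formulae are invariant, so we may replace $\M$ by the connected component
of $w$. Take a (finite) $n$-generic covering $\rho\colon\hat\M\to\M$ and a world
$\hat w$ over $w$. By invariance and Lemma~\ref{lem:main},
\[
\M,w\models\varphi
\ \Longleftrightarrow\
\hat\M,\hat w\models\varphi
\ \Longleftrightarrow\
\M,w\models\varphi^\flat . \qedhere
\]
\end{proof}

\subsection{Fixpoints}

The logic $\LFP[\IC]$ extends $\FO[\IC]$ by atoms $Xx$ for set variables $X$, and
by least fixpoint formulae $[\mathrm{lfp}_{X,z}\,\psi](x)$. Here $\psi$ has no
free first-order variable other than $z$, and $X$ occurs only positively in it.
Both constructs may be used inside conditions. Since $R_\Sigma$ is monotone in
$\Sigma$, entering a condition does not change polarity.

We use the theorem of Janin and Walukiewicz in the form in which it is proved in
\cite{JW}. The \emph{$\omega$-unravelling} of a pointed Kripke structure is its
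tree unravelling with countably infinitely many copies of each successor. For
every $\MSO$-formula $\xi(x)$ there is a formula of $\Lmu$ that holds in a pointed
Kripke structure exactly if $\xi$ holds at the root of its $\omega$-unravelling.

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
The standard translation gives $\Lmu\subseteq\LFP[\IC]/{\sim}$. For the converse,
treat free set variables as propositions. We show by induction that every
$\varphi(x)\in\LFP[\IC]$ satisfies the equivalence in Lemma~\ref{lem:main}, for
some $n$ and some $\MSO$-formula $\varphi^\flat$ that is invariant over
\emph{all} S5 structures.

Let $\varphi=[\mathrm{lfp}_{X,z}\,\psi](x)$, and take $n$ and $\psi^\flat$ for
$\psi$. An $n$-generic covering remains $n$-generic when $\M$ is expanded by any
set $X$ and $\hat\M$ by $\rho^{-1}(X)$. The operators defined by $\psi$ on
$\hat\M$ and by $\psi^\flat$ on $\M$ therefore satisfy
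\[
\psi(\rho^{-1}(X))=\rho^{-1}(\psi^\flat(X))\qquad\text{for all }X\subseteq W .
\]
As $\rho$ is surjective, $\psi^\flat$ is monotone on every connected S5
structure. By invariance it is monotone on every S5 structure, so its least
fixpoint is defined by an $\MSO$-formula $\varphi^\flat$. By transfinite
induction, the stages of $\psi$ are the preimages of the stages of $\psi^\flat$.
Likewise, any bisimulation between S5 structures respects all stages of
$\psi^\flat$. So $\varphi^\flat$ is as required.

For any other $\varphi$, replace the maximal fixpoint subformulae by new
propositions. Interpret these in $\M$ by the $\MSO$-formulae already obtained,
apply Lemma~\ref{lem:main}, and substitute those formulae into the result. Take
the largest of the numbers $n$ involved. The operators of $\ML[\IC]$ preserve
both invariance and definability in $\MSO$. This completes the induction.

Now let $\varphi$ be invariant over all (finite) S5 structures. As in the proof
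of Theorem~\ref{thm:main}, it is equivalent to $\varphi^\flat$ over this class.
For a Kripke structure $\mathfrak{T}$, let $\mathfrak{T}^e$ result from replacing
each $R_a$ by the equivalence relation it generates. Let $\xi\in\MSO$ express in
$\mathfrak{T}$ that $\varphi^\flat$ holds in $\mathfrak{T}^e$. If $\mathfrak{T}$ is
the $\omega$-unravelling of an S5 structure $\M$ from $w$, then the graph of the
projection $\mathfrak{T}^e\to\M$ is a bisimulation. Hence
$\M,w\models\varphi^\flat$ exactly if $\xi$ holds at the root of $\mathfrak{T}$.
By \cite{JW}, this is expressed by a formula of $\Lmu$.
\end{proof}

\subsection{A limit to the characterisation}

The next logic after $\ML[\RC]$ in \cite{vBEK} is propositional dynamic logic
$\PDL$ over the relations $R_a$. Let $\FO[\PDL]$ be first-order logic with a
binary atom $\gamma(x,y)$ for each $\PDL$-program $\gamma$. The following argument
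adapts the familiar fact that $\PDL$ cannot express infinite repetition
(see \cite{HKT}). A similar effect on finite transitive frames appears
in \cite{DO}.

\begin{proposition}\label{prop:pdl}
If $|\Gamma|\geq2$, then $\PDL\not\equiv\FO[\PDL]/{\sim}$ over finite S5
structures.
\end{proposition}

\begin{proof}
Fix agents $a\neq b$, and put
\begin{align*}
\gamma&=(a\cup b);p_1?;(a\cup b);p_2?;(a\cup b);p_0?,\\
\varphi(x)&=\exists y\,\bigl(\gamma^*(x,y)\wedge(\gamma;\gamma^*)(y,y)\bigr).
\end{align*}
In a finite structure, $\varphi$ says that an infinite $\gamma$-path starts at
$x$. So it is invariant over finite structures.

Let $\M_n$ have worlds $w_0,\dots,w_{3n}$, where $w_i$ satisfies just
$p_{i\bmod3}$. Its only non-trivial classes are the sets $\{w_{2i},w_{2i+1}\}$
for $a$ and $\{w_{2i+1},w_{2i+2}\}$ for $b$. From $w_{3j}$, the program $\gamma$
leads exactly to $w_{3j+3}$ if $j<n$, and nowhere if $j=n$. Hence $\varphi$ fails
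at $w_0$.

Given $\psi\in\PDL$, identify the worlds of $\M_n$ that agree on $p_0,p_1,p_2$
and on the Fischer--Ladner closure of $\psi$. Then close the image of each $R_c$
transitively. This gives a finite S5 structure. A formula $\Box_c\chi$ in the
closure has a constant truth value on each $R_c$-class and on each set of
identified worlds, hence on the worlds that make up each new $R_c$-class. So the
new structure is a filtration, and the filtration lemma for $\PDL$
(see \cite{HKT}) shows that the truth value of $\psi$ at $w_0$ is unchanged.

For large $n$, however, two of the worlds $w_{3j}$ are identified, so $\varphi$
becomes true at the image of $w_0$. Hence $\psi$ is not equivalent to $\varphi$
over finite S5 structures.
\end{proof}

\end{document}
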